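\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\P{\mathbb P}\def\E{\mathbb E}\def\R{\mathbb R}
\def\k{\kappa}\def\e{\varepsilon}\def\l{\lambda}
\def\lo{\mathcal L}\def\cA{\mathcal A}\def\cB{\mathcal B}
\def\cH{\mathcal H}\def\cR{\mathcal R}\def\cJ{\mathcal J}
\def\cE{\mathcal E}\def\cZ{\mathcal Z}
\def\dd{\mathrm d}\def\tO{\widetilde O}\def\un{\mathbf 1}

\title[Maximum local time in a Brownian potential]{Exact law and L\'evy classes of the maximum local time for diffusions in a Brownian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lo^*(t)$ be the maximum local time of a diffusion in a Brownian potential with drift $-\k/2$. We determine the annealed law of $\lo^*(t)$ for all $t$ and $\k$. For $0\le\k<1$, this gives the limit law of $\lo^*(t)/t$ in closed form, together with the exact rate of convergence. We also obtain integral tests for the lower functions of $\lo^*$ when $\k\geq0$, and for its upper functions when $0\le\k\le1$. They provide the constants that were missing in the laws of the iterated logarithm, including those of the recurrent case $\k=0$ and of the critical case $\k=1$.
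\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the model}
Let $W$ be a two-sided Brownian motion and $V(x):=W(x)-\k x/2$. Given $V$, let $X$ be the diffusion started at $0$ with generator $\frac12e^{V}\frac{\dd}{\dd x}(e^{-V}\frac{\dd}{\dd x})$. The model goes back to \citet{Sch} and \citet{Brox}. By symmetry we take $\k\ge0$. Then $X$ is recurrent if $\k=0$, transient with zero speed if $0<\k\le1$, and ballistic if $\k>1$ \citep{KT}. We write $\P^V$ for the quenched law and $\P$ for the annealed one. Our subject is
\[
\lo^*(t):=\sup_{x\in\R}\lo(t,x),
\]
where $\lo$ is the jointly continuous occupation density of $X$.

For $\nu>-1$, denote by $j_\nu=j_{\nu,1}<j_{\nu,2}<\cdots$ the positive zeros of the Bessel function $J_\nu$, by $I_\nu,K_\nu$ the modified Bessel functions, and set
\begin{equation}\label{Phi}
\Phi_\nu(\l):=\Gamma(1+\nu)(2\l)^{-\nu/2}I_\nu(\sqrt{8\l})=\prod_{n\ge1}\big(1+8\l/j_{\nu,n}^2\big).
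\end{equation}
Let $\cR_\k$ have Laplace transform $\Phi_\k^{-2}$. It is the sum of two independent copies of $\int_0^\infty e^{-V^\uparrow}$, where $V^\uparrow$ is $V$ conditioned to stay positive \citep{AD,ADV}. When $\k=0$, \citet{AD} showed that $\lo^*(t)/t$ converges in law to $1/\cR_0$. The result that we improve is its transient counterpart.

\begin{theorem}[\citealp{ADV}]\label{thADV}
Let $0<\k<1$. Under $\P$, $\lo^*(t)/t$ converges in law to a positive random variable $\mathcal I$.
\end{theorem}

There, $\mathcal I$ is described as a functional of the jumps of a bivariate $\k$-stable process stopped at a first passage time, and no rate is given. \citet{Ve1} extended the theorem to spectrally negative L\'evy potentials. The limit laws for $\k\ge1$ are due to \citet{Dev}.

One purpose of Theorem \ref{thADV} was to give access to the almost sure behavior of $\lo^*$. With $\log_2=\log\log$ and $\log_3=\log\log_2$, here is what is known about it.
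\begin{itemize}
\item For $\k=0$, \citet{Shi} and \citet{Diel} proved that
\[
\frac1{32}\le\limsup_{t\to\infty}\frac{\lo^*(t)}{t\log_3t}\le\frac{e^2}2,\qquad
\frac{j_0^2}{64}\le\liminf_{t\to\infty}\frac{\lo^*(t)}{t/\log_3t}\le\frac{e^2\pi^2}4 .
\]
\item For $0<\k<1$, \citet{Ve2} proved that
\[
\limsup_{t\to\infty}\frac{\lo^*(t)}{t\log_2t}=\frac18,\qquad
0<\liminf_{t\to\infty}\frac{\lo^*(t)}{t/\log_2t}\le\frac{1-\k^2}{4\k}.
\]
\item For $\k=1$, \citet{Dev} obtained $\liminf\lo^*(t)(\log t)(\log_2t)/t\le1/2$, and left open whether $\limsup\lo^*(t)/t$ is infinite.
\item For $\k>1$, the same paper gives the constant in the $\liminf$ and an integral test for the upper functions.
\end{itemize}

\subsection{Results}
Our first theorem computes the limit in Theorem \ref{thADV} and gives the exact size of the error. It also covers $\k=0$. Put
\[
r_\k(t):=t^{-\min(\k,1-\k)}\quad(0<\k<1),\qquad r_0(t):=(\log t)^{-2}.
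\]

\begin{theorem}\label{thRate}
Let $0\le\k<1$, and let $\Theta_\k$ be a random variable such that
\begin{equation}\label{Theta}
\E\big[e^{-\l\Theta_\k}\big]=\frac1{\Phi_\k(\l)\Phi_{-\k}(\l)}=\frac{\sin\pi\k}{\pi\k}\,\frac1{I_\k(\sqrt{8\l})\,I_{-\k}(\sqrt{8\l})},
\end{equation}
the first factor on the right being $1$ if $\k=0$. There is a bounded continuous function $\Delta_\k$, not identically zero, such that as $t\to\infty$, uniformly in $y>0$,
\[
\P\big(\lo^*(t)/t\le y\big)=\P\big(1/\Theta_\k\le y\big)+r_\k(t)\big(\Delta_\k(y)+o(1)\big).
\]
\end{theorem}

Thus $1/\mathcal I$ is a sum of independent exponential variables with parameters $j_{\pm\k,n}^2/8$. For instance, when $\k=1/2$,
\[
\P(\mathcal I\le y)=2\sum_{n\ge1}(-1)^{n-1}e^{-n^2\pi^2/(32y)}.
\]
The function $\Delta_\k$ is computed in Section \ref{sRate}. The product of Bessel functions in \eqref{Theta} also occurs in the extension of Knight's identity by \citet{PY}.

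Theorem \ref{thRate} comes from a formula valid at finite times. Let
\[
T_a:=\inf\{t\ge0,\ \lo^*(t)\ge a\},
\]
so that $\{\lo^*(t)<a\}=\{T_a>t\}$. For $\nu\in\R$, consider on $(0,\infty)$ the operators
\[
\cA_\nu:=\frac{z+4}2\frac{\dd^2}{\dd z^2}+\frac{1+\nu}2\frac{\dd}{\dd z},\qquad
\cB_\nu:=\cA_\nu+\frac2z\frac{\dd}{\dd z}.
\]

\begin{theorem}\label{thExact}
Let $\k\ge0$, $a>0$ and $\l>0$. Write $z^\star:=\sqrt{8\l(z+4)}$ and
\[
U(z):=2\big[I_\k(a^\star)K_\k(z^\star)-K_\k(a^\star)I_\k(z^\star)\big].
\]
Let $G_\nu$ be the bounded solution of $\cB_\nu G=\l G$ on $(0,a]$ with $G(a)=1$. Then
\begin{equation}\label{exact}
\E\big[e^{-\l T_a}\big]=\frac1{U(0)^2}\sum_{\nu=\pm\k}\int_0^aU(z)\Big(\frac{z+4}{a+4}\Big)^{\nu/2}G_\nu(z)\frac{\dd z}{z+4},
\end{equation}
where the sum has two equal terms if $\k=0$.
\end{theorem}

We turn to the L\'evy classes. Below, $f\ge3$ is any nondecreasing function, and ``i.o.'' means ``for arbitrarily large $t$''. Define the increasing functions
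\[
\beta_\k(s):=\begin{cases}j_{-\k}^2\,s/8&\text{if }0\le\k<1,\\ s/(2\log(e+s))&\text{if }\k=1,\\ 4\big(\k^2(\k-1)s/8\big)^{1/\k}&\text{if }\k>1.\end{cases}
\]

\begin{theorem}\label{thLower}
Let $\k\ge0$. The probability $\P\big(\lo^*(t)\le\beta_\k(t/f(t))\text{ i.o.}\big)$ is $0$ if the following integral converges, and $1$ otherwise:
\[
\int^\infty f(t)e^{-f(t)}\frac{\dd t}t\quad(\k>0),\qquad\qquad
\int^\infty f(t)^3e^{-f(t)}\frac{\dd t}{t\log t}\quad(\k=0).
\]
\end{theorem}

\begin{theorem}\label{thUpper}
Let $0\le\k\le1$. Put $v(t):=t$ if $0<\k<1$, and $v(t):=t\log t$ if $\k\in\{0,1\}$. The probability $\P\big(\lo^*(t)\ge tf(t)\text{ i.o.}\big)$ is $0$ if
\[
\int^\infty\sqrt{f(t)}\,e^{-8f(t)}\frac{\dd t}{v(t)}
\]
converges, and $1$ otherwise.
\end{theorem}

Together with Devulder's test for $\k>1$, these two theorems describe the upper and lower functions of $\lo^*$ for every $\k$. In particular we get the following constants.

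\begin{corollary}
Almost surely,
\begin{align*}
\liminf_{t\to\infty}\frac{\lo^*(t)}{t/\log_2t}&=\frac{j_{-\k}^2}8\quad(0<\k<1),&
\liminf_{t\to\infty}\frac{\lo^*(t)}{t/\log_3t}&=\frac{j_0^2}8\quad(\k=0),\\
\liminf_{t\to\infty}\frac{\lo^*(t)}{t/(\log t\,\log_2t)}&=\frac12\quad(\k=1),&
\limsup_{t\to\infty}\frac{\lo^*(t)}{t\log_3t}&=\frac18\quad(\k\in\{0,1\}).
\end{align*}
\end{corollary}

Here is the picture behind these tests. A valley whose bottom has local time $a$ has retained $X$ for a time close to $a\cR_\k$. Large values of $\lo^*(t)/t$ are therefore due to a single steep valley, and the constant $1/8$ comes from the left tail of $\cR_\k$. When $0<\k<1$, small values are due to the accumulation of many valleys, which is why $j_{-\k}$ appears instead of $j_\k$. When $\k=0$, at most two valleys matter at a time, and the factor $f^3$ comes from the right tail of the sum of two copies of $\cR_0$.

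The proofs do not use Theorem \ref{thADV}. They rest on the fact that, under $\P$, the local time is a diffusion in the space variable. This is the continuous form of the branching process of \citet{KKS}, and versions of it are used in \citet{HSY}, \citet{Singh}, \citet{Dev} and \citet{Ve1}. Applying Ray--Knight theorems at an exponential time is Borodin's method for the maximum of Brownian local time (\citealp{Bor}; see also \citealp{BS}). Our computations need a Brownian potential, and we make no claim about L\'evy potentials or random walks.

Theorem \ref{thExact} is proved \emph{in Section \ref{sExact}} and Theorem \ref{thRate} \emph{in Section \ref{sRate}}. \emph{Sections \ref{sLower} and \ref{sUpper}} treat the lower and the upper functions when $\k>0$, and \emph{Section \ref{sRec}} treats both when $\k=0$. Two tail estimates are proved in the Appendix.

\subsection{Notation}
Let $H(x)$ be the hitting time of $x$ by $X$, and $\sigma(z,x):=\inf\{t,\ \lo(t,x)>z\}$. Put
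\[
A_x(y):=\int_x^ye^{V(u)-V(x)}\dd u,\qquad A:=A_0.
\]
There are a Brownian motion $B$ independent of $V$, with local time $\lo_B$, and a continuous time change $s(t)$ such that \citep{Brox,Shi}
\begin{equation}\label{Brox}
A(X(t))=B(s(t)),\qquad\lo(t,x)=e^{-V(x)}\lo_B(s(t),A(x)).
\end{equation}
The Ray--Knight theorems, excursion theory and Pitman's theorem are used as in \citet{RY}. The positive constants $c,C$ may depend on $\k$ and vary from line to line, and $\asymp$ means equality up to such factors.

In the proofs of Theorems \ref{thLower} and \ref{thUpper} we assume that
\begin{equation}\label{f0}
f(t)\le f_0(t):=3+(\log t)^{1/5}.
\end{equation}
This is no restriction. All the integrals converge for $f_0$, so replacing $f$ by $\min(f,f_0)$ does not affect their convergence. Moreover, the set of times associated with $\min(f,f_0)$ is the union of the sets associated with $f$ and $f_0$, and the last one is a.s.\ bounded by the theorems applied to $f_0$.

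\section{Law of the maximum local time}\label{sExact}

\subsection{The local time as a diffusion in space}
The operators $z\cA_\nu$ and $z\cB_\nu$ generate diffusions on $[0,\infty)$. The point $0$ is absorbing for the first one and is an entrance boundary for the second one.

\begin{lemma}\label{RK}
Let $\k\in\R$, $x>0$, $z\ge0$ and $\sigma:=\sigma(z,x)$. Let $Z^+,Z^-$ be independent and start from $z$, where $Z^+$ has generator $z\cA_\k$, and $Z^-$ has generator $z\cB_{-\k}$ during $[0,x]$ and $z\cA_{-\k}$ afterwards. The annealed law of $(\lo(\sigma,x+\cdot),\lo(\sigma,x-\cdot))$ restricted to $\{\sigma<\infty\}$ is the law of $(Z^+,Z^-)$ restricted to the event that both are absorbed.
\end{lemma}

\begin{proof}
Let $s$ be the time at which $\lo_B(\cdot,A(x))$ exceeds $ze^{V(x)}$. By the Ray--Knight theorems and scaling, given $V$,
\[
e^{-V(x\pm y)}\lo_B(s,A(x\pm y))=e^{V(x)-V(x\pm y)}Q^\pm\big(|A_x(x\pm y)|\big),\qquad y\ge0,
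\]
where $Q^\pm$ are independent squared Bessel processes started at $z$. The dimension of $Q^+$ is $0$. That of $Q^-$ is $2$ up to time $|A_x(0)|$, and $0$ afterwards. By It\^o's formula, the right-hand side solves
\[
\dd Z=2\sqrt Z\,\dd B_1+Z\,\dd B_2+\big(\delta+\tfrac{1\pm\k}2Z\big)\dd y,
\]
where $\delta$ is the current dimension, and the four Brownian motions used for the two signs are independent. Finally, $\sigma<\infty$ iff $B$ stays in $A(\R)$ until time $s$, which a.s.\ means that both processes are absorbed.
\end{proof}

\subsection{Proof of Theorem \ref{thExact}}
For $\nu=\pm\k$, let
\begin{equation}\label{Fnu}
F_\nu(z):=(1+z/4)^{-\nu/2}U(z)/U(0).
\end{equation}
By Bessel's equation, $\cA_\nu F_\nu=\l F_\nu$, with $F_\nu(0)=1$ and $F_\nu(a)=0$. So $F_\nu(z)$ is the expectation of $\exp(-\l\int_0^\infty Z)$ on the event that $Z$ hits $0$ before $a$, when $Z$ has generator $z\cA_\nu$ and starts from $z$. For $Z$ with generator $z\cB_\nu$, put
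\[
u_\nu(z):=\int_0^\infty\E_z\Big[e^{-\l\int_0^xZ}F_\nu(Z(x));\ \max_{[0,x]}Z<a\Big]\dd x .
\]
This is the bounded solution of $z(\cB_\nu-\l)u=-F_\nu$ with $u(a)=0$ and $zu'(z)\to0$ at $0$.

By the occupation formula,
\[
\int_0^{T_a}e^{-\l t}\un_{X(t)>0}\,\dd t=\int_0^\infty\dd x\int_0^ae^{-\l\sigma(z,x)}\un_{\sigma(z,x)<T_a}\,\dd z.
\]
Since $\sigma=\int\lo(\sigma,y)\dd y$, Lemma \ref{RK} shows that the expectation of this quantity is $\int_0^aF_\k u_{-\k}$. Reflection changes $\k$ into $-\k$, hence
\begin{equation}\label{resolvent}
1-\E\big[e^{-\l T_a}\big]=\l\sum_{\nu=\pm\k}\int_0^aF_{-\nu}u_\nu .
\end{equation}
The differential equations for $F_{-\nu}$ and $u_\nu$ give
\[
\Big(\frac{z(z+4)}2F_{-\nu}'u_\nu'\Big)'=\l z\,(F_{-\nu}u_\nu)'-F_{-\nu}'F_\nu .
\]
Integrate over $[0,a]$ and sum over $\nu$. As $-\int_0^a(F_\k F_{-\k})'=1$, \eqref{resolvent} becomes
\[
\E\big[e^{-\l T_a}\big]=\frac{a(a+4)}2\sum_{\nu=\pm\k}F_{-\nu}'(a)u_\nu'(a).
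\]
Now $z\cB_\nu=\frac12(z+4)^{1-\nu}\frac{\dd}{\dd z}\big(z(z+4)^\nu\frac{\dd}{\dd z}\big)$, so Green's identity for $u_\nu$ and $G_\nu$ reads
\[
-\tfrac12a(a+4)^\nu u_\nu'(a)=\int_0^a(z+4)^{\nu-1}F_\nu(z)G_\nu(z)\dd z.
\]
The Wronskian of $I_\k$ and $K_\k$ gives $U'(a)=-1/(a+4)$. With \eqref{Fnu}, this yields \eqref{exact}. \qed

\subsection{Two consequences}
From now on, $Y$ is the diffusion with generator $\cB_{-\k}=\frac{\dd}{\dd M}\frac{\dd}{\dd S}$, where
\[
S(z):=\int_1^z\frac{(u+4)^\k}u\,\dd u,\qquad M(\dd z):=2z(z+4)^{-\k-1}\dd z,
\]
and $\zeta_a$ is its hitting time of $a$. If $\k<1$, then $M[0,z]\le2z(z+4)^{-\k}/(1-\k)$, so
\begin{equation}\label{mean}
\E_0[\zeta_a]=\int_0^aM[0,z]\,\dd S(z)\le\frac{2a}{1-\k}.
\end{equation}
We often use the variables
\begin{equation}\label{resc}
\e:=\frac4{a+4},\qquad y:=\frac{z+4}{a+4}\in[\e,1].
\end{equation}
In these variables, $(a+4)\cA_\nu$ and $(a+4)\cB_\nu$ become
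\[
\widehat\cA_\nu=\frac y2\frac{\dd^2}{\dd y^2}+\frac{1+\nu}2\frac{\dd}{\dd y},\qquad
\widehat\cB_\nu=\widehat\cA_\nu+\frac\e{2(y-\e)}\frac{\dd}{\dd y},
\]
and $y\mapsto\Phi_\nu(\l y)$ solves $\widehat\cA_\nu\phi=\l\phi$.

Let $\mu_1<\mu_2<\cdots$ be the Dirichlet eigenvalues of $-\cA_\k$ on $[0,a]$, and let $\xi_a$ be a sum of independent exponential variables with parameters $\mu_n$. Comparing $[\e,1]$ with $[0,1]$ and $[1/2,1]$ in the min-max principle, we get
\begin{equation}\label{mu}
j_{\k,n}^2/8\le(a+4)\mu_n\le Cn^2,\qquad a\ge4 .
\end{equation}

\begin{lemma}\label{dom}
$T_a$ is stochastically smaller than $\xi_a+\xi_a'+\zeta_a$, where the three terms are independent, $\xi'_a$ is a copy of $\xi_a$, and $Y(0)=0$. Moreover, for $a\ge4$ and $\theta\in\R$,
\begin{equation}\label{decay}
\big|\E e^{i\theta T_a/(a+4)}\big|\le\big|\E e^{i\theta\xi_a/(a+4)}\big|\le Ce^{-c\sqrt{|\theta|}}.
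\end{equation}
\end{lemma}

\begin{proof}
Write $U_\l$ for $U$. The function $\l\mapsto U_\l(0)$ is entire, of order $1/2$, with simple zeros $-\mu_n$. Hence $U_0(0)/U_\l(0)=\E e^{-\l\xi_a}$. So \eqref{exact} is a mixture, over $\nu$ and $z$, of the products
\[
\E\big[e^{-\l\xi_a}\big]\cdot\frac{U_\l(z)U_0(0)}{U_0(z)U_\l(0)}\cdot G_\nu(z).
\]
The mixing measure has mass $-\int_0^a(F_\k F_{-\k})'=1$. By \eqref{Fnu}, the second factor is the Laplace transform of the passage time from $z$ to $0$ for the generator $\cA_\nu$, conditioned on avoiding $a$. This time increases stochastically with $z$, and its law tends to that of $\xi_a$ as $z\uparrow a$. The third factor corresponds to the passage time from $z$ to $a$ for $\cB_\nu$, which is dominated by $\zeta_a$ because $\nu\ge-\k$. The last bound in \eqref{decay} follows from \eqref{mu}.
\end{proof}

\section{Limit law and rate of convergence (proof of Theorem \ref{thRate})}\label{sRate}

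In this section $0\le\k<1$ and $\rho:=\min(\k,1-\k)$. Let
\[
\psi_a(\l):=\E\big[e^{-\l T_a/(a+4)}\big],\qquad\psi:=1/(\Phi_\k\Phi_{-\k}).
\]
Formula \eqref{exact} extends to $\operatorname{Re}\l\ge0$. We use it with $\l/(a+4)$ in place of $\l$, and regard $U$ and $G_\nu$ as functions of the variable $y$ of \eqref{resc}. Until Section \ref{sInv} we take
\[
\l=i\theta,\qquad|\theta|\le\log^3(1/\e),\qquad\e\to0,
\]
and $\tO(u)$ denotes a quantity bounded by $Cu\log^C(1/\e)$ uniformly in this range.

Set $p(y):=\Phi_\k(\l y)$, $q(y):=\Phi_{-\k}(\l y)$, $p_1:=p(1)$ and $q_1:=q(1)$. By \eqref{Phi}, $|\Phi_\nu(i\theta)|$ is at least $1$ and increases with $|\theta|$. Also $\Phi_\nu'=2\Phi_{\nu+1}/(1+\nu)$, and the asymptotics of $I_\nu$ show that each ratio $\Phi_\nu(i\theta)/\Phi_{\nu'}(i\theta)$ grows at most polynomially. Hence $p_1/q_1=\tO(1)$, and $p$, $q$ and their first two derivatives are $\tO(|p_1|)$ on $[0,1]$.

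\subsection{Approximation of $G_{\pm\k}$}
For $\k>0$, let $c_\k:=2/(\k^2(1-\k))$ and
\[
d(y):=p_1q(y)-q_1y^\k p(y).
\]

\begin{lemma}\label{approx}
Uniformly on $[\e,1]$, $G_\k=p/p_1+\tO(\e)$. If $\k>0$, then also
\[
G_{-\k}=\frac q{q_1}+c_\k\l\e^{1-\k}\frac d{q_1^2}+\tO(\e^{2\rho}).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be smooth on $[\e,1]$. Apply Dynkin's formula to the diffusion with generator $\widehat\cB_\nu$ stopped at $1$, and bound its Green function by the one from $\e$. As $\operatorname{Re}\l=0$, we get
\begin{equation}\label{Dynkin}
|\phi(1)G_\nu(y)-\phi(y)|\le\int_\e^1\frac{\dd w}{(w-\e)w^\nu}\int_\e^w2(u-\e)u^{\nu-1}\big|(\widehat\cB_\nu-\l)\phi(u)\big|\dd u.
\end{equation}
For $\nu=\k$ take $\phi=p$. Then $(\widehat\cB_\k-\l)p=\e p'/(2(y-\e))$, and the right-hand side is at most $\tO(\e|p_1|)\int_\e^1\frac{\log(w/\e)}{w-\e}\dd w=\tO(\e|p_1|)$.

For $\nu=-\k$, note that $q$ and $y^\k p$ both solve $\widehat\cA_{-\k}\phi=\l\phi$. Take
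\[
\phi:=q-c_\k\l\e^{1-\k}y^\k p+\l\chi,\qquad\chi(y):=\k c_\k\e\int_\e^y\frac{1-(\e/u)^{1-\k}}{u-\e}\dd u=\tO(\e).
\]
Differentiation gives
\[
\widehat\cB_{-\k}\chi=-\frac\e{2(y-\e)}\Big(\frac2{1-\k}-\k c_\k\e^{1-\k}y^{\k-1}\Big).
\]
Since $q'(0)=2\l/(1-\k)$, it follows that
\[
(\widehat\cB_{-\k}-\l)\phi=\frac\e{2(y-\e)}\Big(q'-q'(0)-c_\k\l\e^{1-\k}\big(y^\k(p-1)\big)'\Big)-\l^2\chi=\tO\Big(\frac{\e y|p_1|}{y-\e}\Big).
\]
As $w^\k\int_\e^wu^{-\k}\dd u\le(w-\e)/(1-\k)$, the bound \eqref{Dynkin} is again $\tO(\e|p_1|)$. It remains to expand $\phi/\phi(1)$ to first order in $\e^{1-\k}$.
\end{proof}

\subsection{Expansion of the characteristic function}

\emph{Case $\k>0$.} The functions $d$ and $\k y^{\k/2}U$ solve $\widehat\cA_{-\k}\phi=\l\phi$, vanish at $1$ and have derivative $-\k$ there. So they are equal, and \eqref{exact} reads
\[
\psi_a(\l)=\frac{\k\e^\k}{d(\e)^2}\int_\e^1d(y)\big[y^{-\k}G_{-\k}(y)+G_\k(y)\big]\frac{\dd y}y .
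\]
We insert Lemma \ref{approx}. Because $d(y)=p_1(1+\tO(y^\k))$, the error terms contribute $\tO(\e^{2\rho})$, and the term in $\e^{1-\k}$ contributes $c_\k\l\e^{1-\k}q_1^{-2}+\tO(\e)$. The leading terms produce a difference of squares:
\[
\frac{\k\e^\k}{d(\e)^2p_1q_1}\int_\e^1\big(p_1^2q^2y^{-\k-1}-q_1^2p^2y^{\k-1}\big)\dd y .
\]
Here $d(\e)=p_1(1-\e^\k q_1/p_1+\tO(\e))$. With
\[
N_\nu(\l):=1+\nu\int_0^1y^{\nu-1}\big(\Phi_\nu(\l y)^2-1\big)\dd y,
\]
the last expression is therefore
\[
\frac1{p_1q_1}\Big(1+2\e^\k\frac{q_1}{p_1}\Big)\Big(1-\e^\k N_{-\k}-\e^\k\frac{q_1^2}{p_1^2}N_\k\Big)+\tO(\e^{2\rho}).
\]
Altogether, for some $\delta>0$,
\begin{equation}\label{expansion}
\psi_a=\psi+\e^\rho\,\Psi+O(\e^{\rho+\delta}),
\end{equation}
where
\[
\Psi(\l):=\un_{\k\le1/2}\Big(\frac2{\Phi_\k^2}-\frac{N_{-\k}}{\Phi_\k\Phi_{-\k}}-\frac{\Phi_{-\k}N_\k}{\Phi_\k^3}\Big)(\l)+\un_{\k\ge1/2}\,\frac{c_\k\l}{\Phi_{-\k}(\l)^2}.
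\]
We have $\Psi(0)=0$. From $\Phi_\nu'(0)=2/(1+\nu)$ and $N_\nu'(0)=4\nu/(1+\nu)^2$,
\[
\Psi'(0)=\frac{16\k^2}{(1-\k^2)^2}\un_{\k\le1/2}+c_\k\un_{\k\ge1/2}>0.
\]
Taking $\e=\exp(-|\theta|^{1/3})$ in \eqref{expansion} and using \eqref{decay} gives $|\Psi(i\theta)|\le Ce^{-c|\theta|^{1/3}}$. All the derivatives of $\Psi(i\theta)$ grow at most polynomially. By interpolation, $\Psi(i\theta)/\theta$ is a Schwartz function.

\medskip
\emph{Case $\k=0$.} Now $U=p_1pQ$, with $Q(y):=\int_y^1\dd u/(up(u)^2)$. The proof of Lemma \ref{dom} gives $|U(y)|\le|U(\e)|$ and $|U(\e)|\ge c\,e^{c\sqrt{|\theta|}}\log(1/\e)$. By Lemma \ref{approx} and the identity $Q(\e)^2=2\int_\e^1p^{-2}Q\,\dd y/y$,
\begin{equation}\label{expansion0}
\psi_a=\frac2{U(\e)^2}\int_\e^1p^2Q\frac{\dd y}y+\tO(\e)=\psi+\frac2{U(\e)^2}\int_\e^1(1-p^{-4})p^2Q\frac{\dd y}y+\tO(\e).
\end{equation}
We have $|p^2Q|\le\log(1/y)$ because $|p|$ increases, and $|1-p^{-4}|\le8|\theta|y$ because $\Phi_0^{-4}$ is the transform of a law with mean $8$. Also $U(\e)\sim p_1\log(1/\e)$ for fixed $\theta$. So the middle term on the right of \eqref{expansion0}, multiplied by $\log^2(1/\e)$, is bounded by $C|\theta|e^{-c\sqrt{|\theta|}}$ and converges to
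\[
\Psi(\l):=\frac2{p_1^2}\int_0^1(p^2-p^{-2})Q\frac{\dd y}y .
\]
This function is not identically zero, since $\Psi(\l)\sim16\l$ at $0$.

\subsection{Fourier inversion}\label{sInv}
Let
\[
\Xi(x):=-\frac1{2\pi}\int_\R e^{i\theta x}\frac{\Psi(i\theta)}{i\theta}\dd\theta .
\]
This function is continuous, tends to $0$ at infinity and is not identically zero. It is a Schwartz function if $\k>0$. The Fourier transform of
\[
D_a(x):=\P\big(T_a/(a+4)>x\big)-\P(\Theta_\k>x)
\]
is $(\psi-\psi_a)(i\theta)/(i\theta)$. It is bounded uniformly in $a\geq 4$, because $\E T_a\le Ca$ by Lemma \ref{dom}, \eqref{mean} and \eqref{mu}. We use this bound for $|\theta|\le\e$, the estimate \eqref{decay} for $|\theta|\ge\log^3(1/\e)$, and \eqref{expansion} or \eqref{expansion0} in between. After decreasing $\delta$, we get uniformly in $x$
\[
D_a(x)=\e^\rho\,\Xi(x)+O(\e^{\rho+\delta})\quad(\k>0),\qquad D_a(x)=\frac{\Xi(x)+o(1)}{\log^2(1/\e)}\quad(\k=0).
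\]
Since $D_a(0)=0$, we have $\Xi(0)=0$. Hence
\[
\Delta_\k(y):=(4/y)^\rho\,\Xi(1/y),\qquad y>0,
\]
is continuous, and tends to $0$ at $0$ and at infinity.

Now take $a=ty$. Then $\P(\lo^*(t)<ty)=\P(T_a/(a+4)>(1-\e)/y)$. Removing the factor $1-\e$ changes the tail of $\Theta_\k$ by $O(\e)$. It changes $\Xi$ by $O(\e)$ if $\k>0$, and by $o(1)$ if $\k=0$. This proves the expansion of the theorem uniformly in $y\ge t^{-\eta}$, for a small $\eta>0$. At $y=t^{-\eta}$ both probabilities are $o(r_\k(t))$, so monotonicity extends the expansion to smaller $y$. Finally, the continuity of the approximating functions allows us to replace $<$ by $\le$. \qed

\section{Lower functions in the transient case}\label{sLower}

\subsection{The total local time}\label{sTotal}
Let $\k>0$, and put $Z(x):=\lo(\infty,x)$ and $\cZ(x):=\int_0^xZ$. On $(-\infty,0]$, $Z$ is a.s.\ bounded with bounded support. The diffusion with generator $z\cB_{-\k}$ is recurrent and reversible, with finite speed measure $M(\dd z)/z$. Letting $x\to\infty$ in Lemma \ref{RK} with $z=0$, we see that $(Z(x),\,x\ge0)$ is its stationary version. In particular $Z\circ\cZ^{-1}$ has the generator of $Y$, and $\liminf\cZ(x)/x>0$ a.s. We write $\P_z$ when these diffusions start from $z$.

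Let $x_0\ge0$ be the first point where $Z=1$, and let $x_i$ be the first return to $1$ after the first visit to $2$ following $x_{i-1}$. The \emph{cycles} $[x_{i-1},x_i]$ carry i.i.d.\ pieces of $Z$. Their lengths have an exponential moment, because $z^{\k/2}$ is a Lyapunov function at infinity. Set
\[
\ell_i:=\max_{[x_{i-1},x_i]}Z,\qquad\cH_i:=\int_{x_{i-1}}^{x_i}Z,\qquad\Sigma_i:=\cH_1+\dots+\cH_i .
\]
For $a>2$ we have $\P(\ell_1\ge a)=S(2)/S(a)\asymp a^{-\k}$. By Wald's identity,
\begin{equation}\label{short}
\P_z\big(\max\nolimits_{[0,u]}Z\ge a\big)\le C(1+u)a^{-\k},\qquad z\le1 .
\end{equation}

Let $\alpha:=\min(\k,1)/2$ and $u\ge1$. The probability that $X$ visits $k-u$ after $H(k)$ is at most $\E[A(\infty)^\alpha]\,\E[|A(-u)|^{-\alpha}]\le Ce^{-cu}$. By the Borel--Cantelli lemma, a.s.\ for all large $x$,
\begin{equation}\label{noreturn}
\lo\big(H(x+\log^2x),y\big)=Z(y)\quad\text{for all }y\le x.
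\end{equation}

\subsection{The principal eigenvalue}
Let $\l_1(a)<\l_2(a)<\cdots$ be the eigenvalues of $-\cB_{-\k}$ in $L^2([0,a],M)$, with Dirichlet condition at $a$. Under $\P_0$, $\zeta_a$ is a sum of independent exponential variables with parameters $\l_n(a)$ \citep{Kent}.

\begin{lemma}\label{eigen}
As $s\to\infty$, $s\,\l_1(\beta_\k(s))=1+O((\log s)^{-1/2})$. For large $a$, all $z\leq a$ and all $t\geq0$,
\begin{equation}\label{tails}
\P_z(\zeta_a>t)\le2e^{-\l_1(a)t},\qquad\P(T_a>t)\le Ce^{-\l_1(a)t}.
\end{equation}
\end{lemma}

\begin{proof}
Assume first $\k<1$, and let $\gamma:=j_{-\k}^2/8$. The function $\phi(y):=\Phi_{-\k}(-\gamma y)$ decreases on $[0,1]$ and vanishes at $1$. So $\widehat\cB_{-\k}\phi\le-\gamma\phi$, and integration against the principal eigenfunction gives $(a+4)\l_1\ge\gamma$. Conversely,
\[
(a+4)\l_1\le\frac{\int_\e^1(y-\e)y^{-\k}\phi'^2\,\dd y}{2\int_\e^1(y-\e)y^{-\k-1}\phi^2\,\dd y}=\gamma+O(\e^{1-\k}).
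\]
The test function $1-y$ gives in the same way $\gamma\le(1-\k)(3-\k)/4$. With \eqref{mean}, we get $\limsup\l_1\E_0[\zeta_a]\le(3-\k)/2$.

Assume now $\k\ge1$, and let $b:=S(a)M[0,a]$. Then $1/\l_1\le\E_0[\zeta_a]\le b+C$. The test function
\[
\pi_a(z):=\min\big(1,1-S(z)/S(a)\big)
\]
has energy $1/S(a)$, so $1/\l_1\ge b-2\int_1^aS\,\dd M\ge b-Ca$. If $\k=1$, then $b=2a\log a+O(a)$. If $\k>1$, then $b=\frac{8(a/4)^\k}{\k^2(\k-1)}(1+O(a^{-c}))$.

This proves the first claim. In all cases it also shows that $\l_1\E_0[\zeta_a]\le3/2$ for large $a$, that is, $\sum_{n\ge2}\l_1/\l_n\le1/2$. Hence
\[
\P_z(\zeta_a>t)\le\P_0(\zeta_a>t)\le e^{-\l_1t}\prod_{n\ge2}(1-\l_1/\l_n)^{-1}\le2e^{-\l_1t}.
\]
Finally $\lim(a+4)\l_1<j_\k^2/8$, so $\E e^{\l_1\xi_a}$ is bounded by \eqref{mu}. Lemma \ref{dom} gives the bound for $T_a$.
\end{proof}

Let $\cE(t,a)$ be the event that $Z<a$ on $[0,\cZ^{-1}(t)+\log^3t]$.

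\begin{lemma}\label{lowerE}
There is $c>0$ such that, for each fixed $z$, $\P_z(\cE(t,a))\ge ce^{-\l_1(a)t}$ whenever $t$ is large enough and $a^\k\ge\log^4t$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the principal eigenfunction, with $\varphi(0)=1$. Since $-\frac{\dd\varphi}{\dd S}(z)=\l_1\int_0^z\varphi\,\dd M$, it decreases and $-\frac{\dd\varphi}{\dd S}(z)\le\l_1M[0,z]$. This gives $\varphi(z)\to1$ for fixed $z$. It also gives $\varphi\le C\pi_a$, because $\l_1S(a)M[0,a]$ is bounded. Now $\pi_a$ is the probability of reaching $[0,1]$ before $a$. By the Markov property and \eqref{short},
\[
\P_z(\cE(t,a))\ge\tfrac12\E_z[\pi_a(Y(t));t<\zeta_a]\ge c\,\E_z[\varphi(Y(t));t<\zeta_a]=c\,\varphi(z)e^{-\l_1t}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thLower} for $\k>0$}
Starting from a large $t_1$, put $f_n:=f(t_n)$ and $t_{n+1}:=t_n(1+1/f_n)$. The integral of $fe^{-f}/t$ over $[t_n,t_{n+1}]$ lies between $\frac12e^{-f_{n+1}}$ and $e^{-f_n}$. So the integral of the theorem converges iff $\sum e^{-f_n}$ does.

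\emph{Convergent case.} If $\lo^*(t)\le\beta_\k(t/f(t))$ for some $t\in[t_n,t_{n+1}]$, then $\lo^*(t_n)\le\beta_\k(t_{n+1}/f_n)$. By Lemma \ref{eigen} and \eqref{f0}, this has probability at most $Ce^{-f_n}$, which is summable.

\emph{Divergent case.} Let $a_n:=\beta_\k(t_n/f_n)$ and $\cE_n:=\cE(t_n,a_n)$. By the two lemmas and the Markov property of $Y$ at time $t_n$, for $k>n$ large,
\[
\P_z(\cE_n)\ge ce^{-f_n},\qquad\P_z(\cE_n\cap\cE_k)\le Ce^{-f_n}e^{-f_k(1-t_n/t_k)} .
\]
If $t_k\ge f_kt_n$, the last bound is at most $Ce^{-f_n-f_k}$. Otherwise, the inequality $t_k/t_n\ge1+(k-n)/f_k$ gives both $k-n\le f_k^2$ and
\[
f_k(1-t_n/t_k)\ge\tfrac12\min(f_k,k-n)\ge\tfrac12\sqrt{k-n}.
\]
The second moment form of the Borel--Cantelli lemma \citep{KS} then gives $\P_z(\limsup\cE_n)\ge c$, with $c$ independent of $z$.

If a shifted path $Z(x+\cdot)$ belongs to $\limsup\cE_n$, then so does $Z$, because $a_n\to\infty$. So the conditional probability of $\limsup\cE_n$ given $Z|_{[0,x]}$ is at least $c$ for all $x$. By L\'evy's zero-one law, $\P(\limsup\cE_n)=1$.

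Finally, let $n$ be large and $x:=\cZ^{-1}(t_n)=O(t_n)$. By \eqref{noreturn}, $t_n\le H(x+\log^3t_n)$. On $\cE_n$ we therefore have $\lo^*(t_n)\le a_n$. \qed

\section{Upper functions in the transient case}\label{sUpper}

\subsection{Shape of the peaks of the local time}
The next two lemmas hold for all $\k\ge0$. They show that a high peak of $\lo(t,\cdot)$ is nearly proportional to $e^{-V}$, simultaneously for all $t$.

\begin{lemma}\label{Lp}
For $x\in\R$, $b\ge d>0$ and $p\ge2$, the norm in $L^p(\P^V)$ of
\[
\sup\big\{|e^{V(y)-V(x)}\lo(t,y)-\lo(t,x)|\ :\ \lo(t,x)\le b,\ |A_x(y)|\le d\big\}
\]
is at most $C_p\sqrt{bd}$, where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
By \eqref{Brox} and scaling, it suffices to bound the supremum of $|\lo_B(s,u)-\lo_B(s,0)|$ over $\lo_B(s,0)\le b$ and $|u|\le d$, for any starting point of $B$. The local time gained before hitting $0$ is dominated by a $2$-dimensional squared Bessel process on $[0,d]$, and contributes at most $C_pd$.

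So let $B(0)=0$, and let $\sigma_B$ be the inverse local time at $0$. For each $u$, $r\mapsto\lo_B(\sigma_B(r),u)-r$ is a martingale. Hence $\sup_{|u|\le d}|\lo_B(\sigma_B(r),u)-r|$ is a submartingale in $r$. At $r=b$, the second Ray--Knight theorem and the Burkholder--Davis--Gundy inequality bound its norm by $C_p\sqrt{bd}$. Doob's inequality controls all $r\le b$, and monotonicity in time controls the times between $\sigma_B(r-)$ and $\sigma_B(r)$.
\end{proof}

\begin{lemma}\label{shape}
Almost surely there is $a_0$ with the following property. If $t\in[0,\infty]$, $a:=\lo(t,x)\in[a_0,\infty)$, $|x|\le a^2$ and $|A_x(y)|\le a^{1/2}$, then
\[
\big|e^{V(y)-V(x)}\lo(t,y)-a\big|\le a^{7/8}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lp} with $p=60$, $b=2^n$ and $d=b^{1/2}$, at each integer $k\in[-b^2,b^2]$. Almost surely, for large $n$, all these suprema are at most $b^{4/5}$, and the oscillation of $V$ on each $[k,k+1]$ is $o(\log b)$.

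Choose $b\in[a^{1.01},2a^{1.01})$ and $k=\lfloor x\rfloor$. Then $|A_k(x)|$ and $|A_k(y)|$ are at most $b^{1/2}$. We have $\lo(t,k)\le b$, because at the time when $\lo(\cdot,k)$ reaches $b$, the local time at $x$ is already $b^{1+o(1)}>a$. Comparing both $x$ and $y$ with $k$ bounds the quantity in the lemma by $b^{4/5+o(1)}\le a^{7/8}$.
\end{proof}

\subsection{An integral test for the cycles}
In the rest of this section $0<\k\le1$. We use the notation of Section \ref{sTotal}.

\begin{lemma}\label{cycle}
For $a>2$, $\E[\cH_1\mid\ell_1=a]\le Ca$ and
\[
\sup_u\big|\P(\cH_1\le ua\mid\ell_1=a)-\P(\cR_\k\le u)\big|\le C(\log a)^{-3}.
\]
\end{lemma}

\begin{proof}
The variable $\cH_1$ is the time that $Y$ takes to go from $1$ to $2$ and back. The first leg is integrable and independent of $\ell_1$. For the second leg we use Williams' decomposition at the maximum, in the following form. Let $g$ solve $\cB_{-\k}g=\l g$ with $g(1)=0$ and $\frac{\dd g}{\dd S}(1)=1$. Then
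\[
\E_2\big[e^{-\l\zeta_1};\zeta_1<\zeta_a\big]=g(2)\int_2^ag^{-2}\dd S.
\]
Differentiating in $a$, we see that given $\ell_1=a$, the second leg has Laplace transform $(g(2)/S(2))\,(S(a)/g(a))^2$. Moreover $S(a)/g(a)=\E e^{-\l\eta_a}$, where $\eta_a$ is the passage time from $1$ to $a$ of the Doob transform of $Y$ by $S$. The mean occupation measure of this process before $\eta_a$ is at most $S\,\dd M$. In particular $\E\eta_a\le Ca$, which gives the first claim.

The Doob transform has generator $\cA_\k+\omega\frac{\dd}{\dd z}$, where
\[
\omega(z)S(z)=\frac{2S(z)}z+\frac{(z+4)^{\k+1}}z-\k S(z)=O(\log2z),\qquad z>1.
\]
Let $\l=i\theta$ with $|\theta|\le\log^3a$, and $\phi(z):=\Phi_\k(\l(z+4)/a)$. Then $\cA_\k\phi=\l\phi/a$, and $\phi'=\tO(|\phi(a)|/a)$ on $[1,a]$, in the notation of Section \ref{sRate}. By Dynkin's formula,
\[
\Big|\E e^{-\l\eta_a/a}-\frac{\phi(1)}{\phi(a)}\Big|\le\tO(1/a)\int_1^a|\omega|S\,\dd M=\tO(a^{-\k}).
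\]
So in this range, the conditional characteristic function of $\cH_1/a$ differs from that of $\cR_\k$ by $\tO(a^{-\k})$. The difference is also $O(|\theta|)$, by the first claim. Since $\cR_\k$ has a bounded density, Esseen's smoothing inequality ends the proof.
\end{proof}

Put $\Lambda_\k(u):=\E[(u-\cR_\k)^\k;\cR_\k<u]$. Lemma \ref{Rtails} below shows that $\Lambda_\k(u)\asymp u^{-1/2}e^{-8/u}$ on $(0,1]$.

\begin{proposition}\label{test}
For any sequence $u_i\in(0,1]$, the probability that $\Sigma_i\le u_i\ell_i$ for infinitely many $i$ is $0$ if $\sum_{i\ge2}\Lambda_\k(u_i)/v(i)<\infty$, and $1$ otherwise.
\end{proposition}

\begin{proof}
By Lemma \ref{cycle}, as $\l\to0$,
\begin{equation}\label{LT}
1-\E e^{-\l\cH_1}\asymp\E\min(1,\l\ell_1)\asymp\begin{cases}\l^\k&(\k<1),\\ \l\log(1/\l)&(\k=1).\end{cases}
\end{equation}
The upper bound shows that $\Sigma_n^\k/v(n)$ is tight. The lower bound shows that $\E\cH_1=\infty$ and that
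\begin{equation}\label{neg}
\E\big[(1+\Sigma_n)^{-\k}\big]=\frac1{\Gamma(\k)}\int_0^\infty\l^{\k-1}e^{-\l}\big(\E e^{-\l\cH_1}\big)^n\dd\l\le\frac C{v(n)}.
\end{equation}

The density of $\ell_1$ is of order $a^{-\k-1}$ on $(2,\infty)$. For $s\ge2$ and $u\le1$,
\[
\int_s^\infty\P(\cR_\k\le u-s/a)\,\k a^{-\k-1}\dd a=s^{-\k}\Lambda_\k(u).
\]
By Lemma \ref{cycle}, $\P(\Sigma_i\le u\ell_i\mid\Sigma_{i-1}=s)$ is thus of order $s^{-\k}\Lambda_\k(u)$, up to an additive error $O(s^{-\k}\log^{-3}s)$. These errors are a.s.\ summable in $i$, by \eqref{neg} and because $\Sigma_i\ge i$ eventually. By the conditional Borel--Cantelli lemma, our event is a.s.\ equal to
\[
\Big\{\sum\nolimits_{i\geq2}\Lambda_\k(u_i)\Sigma_{i-1}^{-\k}=\infty\Big\}.
\]
In the convergent case it has probability $0$, by \eqref{neg}. In the divergent case we use Jeulin's argument. Suppose that the random series is bounded on an event $\mathcal G$ of positive probability. By tightness there is $K$ such that $\P(\mathcal G,\ \Sigma_{i-1}^\k\le Kv(i))\ge\P(\mathcal G)/2$ for all $i\geq2$. Then the expectation of the series on $\mathcal G$ is infinite, a contradiction.
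\end{proof}

\subsection{Proof of Theorem \ref{thUpper} for $0<\k\le1$}
For any $\alpha>0$, the integral of the theorem converges iff the series of Proposition \ref{test} converges for $u_i=1/(f(i^\alpha)\pm1)$.

Write $b:=i^{1/\k}$ and $i':=i-\lceil\log^3i\rceil$. Almost surely, as $i\to\infty$,
\begin{equation}\label{growth}
\begin{gathered}
x_i\sim ci,\qquad x_i-x_{i-1}\le\log^2i,\qquad x_{i-1}-x_{i'}\ge2\log^2i,\\
\ell_i\le b^{1+o(1)},\qquad\Sigma_i=b^{1+o(1)}.
\end{gathered}
\end{equation}
The last relation follows from \eqref{LT}: use the Marcinkiewicz--Zygmund law for the upper bound, and Markov's inequality for $e^{-\l\Sigma_i}$ for the lower bound. The other relations come from the law of large numbers and the Borel--Cantelli lemma.

\emph{Divergent case.} Infinitely many $i$ satisfy $\ell_i\ge(f(i^{2/\k})+1)\Sigma_i$. By \eqref{short}, given $Z|_{[0,x_i]}$, the probability that $Z<\sqrt i$ on $[x_i,x_i+\log^3i]$ tends to $1$. So infinitely many $i$ have both properties. For such a large $i$, let $t:=H(x_i+\log^3i)$. Then $t\le(1+i^{-1/3})\Sigma_i\le i^{2/\k}$, and $\lo^*(t)\ge\ell_i$ by \eqref{noreturn}. With \eqref{f0}, this gives $\lo^*(t)\ge tf(t)$.

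\emph{Convergent case.} Almost surely, for large $i$, neither of the following happens:
\begin{itemize}
\item[(i)] $\ell_i>b^{2/3}$ and $\max_{i'<j<i}\cH_j>b^{2/3}$;
\item[(ii)] within cycle $i$, $Z$ hits $b^{0.95}$, then $b^{0.8}$, then $b^{0.95}$ again.
\end{itemize}
Indeed, (i) has probability at most $i^{-4/3+o(1)}$, and (ii) has probability $S(2)S(b^{0.8})/S(b^{0.95})^2\le Ci^{-1.1}$.

Suppose that $a:=\lo(t,x)\ge tf(t)$ for a large $t$. Then $x$ belongs to a cycle with a large index $i$, and $t\geq H(x_{i-1})$. By \eqref{noreturn} and \eqref{growth}, $\lo(t,\cdot)=Z$ on $[0,x_{i'}]$. Thus
\[
\Sigma_{i'}\le t\le a\le Z(x)\le\ell_i,
\]
and all these numbers are $b^{1+o(1)}$. Let $J$ be the component of $\{Z>b^{0.8}\}$ containing $x$. As (i) and (ii) fail,
\[
\Sigma_{i'}+\int_JZ\ge\Sigma_i-b^{0.96}.
\]
If $y\in J$ and $|A_x(y)|\le b^{0.4}$, Lemma \ref{shape} at time $\infty$ gives $e^{V(y)-V(x)}\le2Z(x)/Z(y)\le b^{0.3}$. Since $J$ has length at most $\log^2i$, $|A_x|$ cannot reach $b^{0.4}$ in $J$. So Lemma \ref{shape} applies on the whole of $J$, at both times $t$ and $\infty$, and
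\[
\lo(t,y)\ge(1-2a^{-1/8})\frac a{Z(x)}Z(y),\qquad y\in J.
\]
Integrating $\lo(t,\cdot)$ over $[0,x_{i'}]\cup J$, we obtain $t\ge(a/\ell_i)(\Sigma_i-b^{0.97})$. Since $t\ge\sqrt i$, \eqref{f0} gives
\[
\frac{\Sigma_i}{\ell_i}\le\frac1{f(\sqrt i)}+b^{-0.02}\le\frac1{f(\sqrt i)-1}.
\]
By Proposition \ref{test}, this holds for finitely many $i$ only. \qed

\section{L\'evy classes in the recurrent case}\label{sRec}

\subsection{Valleys}
Let $\k=0$, and let $h$ be a large power of $2$. We cut the potential as in \citet{Diel}. Put $\tau_0:=0$ and
\[
\tau_j:=\inf\big\{x>\tau_{j-1},\ V(x)-\min\nolimits_{[\tau_{j-1},x]}V=h\big\},\qquad j\ge1.
\]
We call $[\tau_{j-1},\tau_j]$ the \emph{valley} $j$. Let $m_j$ be the point where $V$ is minimal in it, and
\[
D_j:=V(\tau_{j-1})-V(m_j),\quad O_j:=\max_{[\tau_{j-1},m_j]}V-V(\tau_{j-1}),\quad R_j:=\int_{\tau_{j-1}}^{\tau_j}e^{V(m_j)-V(x)}\dd x.
\]
Valleys with $j\le-1$ are defined by reflection. The increments of $V$ in the different valleys are i.i.d. Moreover $D_j$ is exponential with mean $h$, $O_j<h$, and $V(m_j)-V(m_{j-1})=h-D_j$ for $j\ge2$.

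\begin{lemma}\label{coupling}
On an enlarged space there is $R_1'\ge R_1$, distributed as $\cR_0$ and independent of $D_1$, such that $\E[R_1'-R_1]\le C/h$.
\end{lemma}

\begin{proof}
Let $\mathbf n$ be the excursion measure of $V$ above its running infimum, so that $\mathbf n(\max w\ge h)=1/h$. Index the excursions before $m_1$ by their starting height $s$ above $V(m_1)$. Given $D_1$, they form a Poisson process with intensity $\un_{s<D_1}\un_{\max w<h}\,\dd s\,\mathbf n(\dd w)$, and they contribute $\sum_se^{-s}\int e^{-w_s}$ to $R_1$.

Add independent points to reach the intensity $\dd s\,\mathbf n(\dd w)$ on $\{s>0\}$. The resulting process is independent of $D_1$. By Pitman's theorem, the completed sum has the law of $\int_0^\infty e^{-V^\uparrow}$, where $V^\uparrow$ is a $3$-dimensional Bessel process. The added part has mean at most $2\E e^{-D_1}+4/h\le6/h$.

After $m_1$, the valley is an independent copy of $V^\uparrow$ stopped at $h$. Running it forever adds a mean of at most $\int_0^\infty2x^2h^{-1}e^{-x}\dd x=4/h$.
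\end{proof}

Let $n_+$ be the first $n\ge40$ such that $D_{n-39},\dots,D_n\le h/100$. Define $n_-$ in the same way on the left, and set $\cJ:=\{-n_-,\dots,n_+\}\setminus\{0\}$. If $j\in\cJ$, no group of $40$ consecutive valleys between the origin and valley $j$ has this property. Using disjoint groups that avoid $i$ and $j$, we get
\begin{equation}\label{geom}
\P\big(i,j\in\cJ\mid\text{increments of $V$ in valleys $i$ and $j$}\big)\le Ce^{-c\max(|i|,|j|)}.
\end{equation}
For $i\ne j$, let $b_{ij}$ be the maximum of $V-V(m_i)$ between $m_i$ and $m_j$, and let $d_{ij}:=|A_{m_i}(m_j)|$.

\begin{lemma}\label{good}
Almost surely, for all large $h$, all distinct $i,j,k\in\cJ$ and all $t$:
\begin{itemize}
\item[(a)] $n_\pm\le\log^2h$, the valleys of $\cJ$ lie in $[-h^3,h^3]$, and $1/h\le R_j\le\log^2h$;
\item[(b)] $|V(m_i)-V(m_j)|\ge\sqrt h$, $|b_{ij}-b_{jk}|\ge\sqrt h$, and $\log d_{ij}=b_{ij}+O(\log h)$;
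\item[(c)] if $H(m_i)<H(m_j)\le t$, then $\lo(t,m_i)\ge d_{ij}/h$;
\item[(d)] if $\lo(t,m_i)\ge hd_{ij}$, then $\frac12\le e^{V(m_j)-V(m_i)}\lo(t,m_j)/\lo(t,m_i)\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
We check that each claim fails with probability $O(h^{-c})$, which is summable over the powers of $2$. Outside an event of such probability, $V$ oscillates by at most $\log h$ on every unit subinterval of $[-h^3,h^3]$. Then (a) follows from \eqref{geom}, from $\E\tau_1=h^2$ and from Lemma \ref{coupling}. For the other claims, it is enough to treat fixed indices of modulus at most $\log^2h$.

(b) The difference $V(m_i)-V(m_j)$ is the sum of some $\pm D_n$ and of an independent variable, which gives the first bound. In particular $|m_i-m_j|\ge1$, and the estimate of $d_{ij}$ follows from the bound on the oscillation.

For the second bound, the maximum of $V$ between two bottoms is equal, for some $n$, to $O_n$ plus a function of $(D_l)_l$. If the maxima in $b_{ij}$ and $b_{jk}$ have the same index $n$, then $b_{ij}-b_{jk}=V(m_j)-V(m_i)$ and we are done. Otherwise, given $(D_l)_l$ and $(O_l)_{l\ne n}$, a failure requires $O_n$ to lie in a given interval of length $2\sqrt h$. By the Poisson description above,
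\[
\P(O_n\le u\mid D_n)=\exp\Big(-\int_0^{D_n}\Big(\frac1{u+s}-\frac1h\Big)_+\dd s\Big),
\]
so the conditional density of $O_n$ is at most $1/u$. Moreover, if $O_1\le h^{3/4}$, then either $D_1\le h^{7/8}$, or $V$ hits $-h^{7/8}$ before exceeding $h^{3/4}$. For fixed indices, the probability of failure is thus at most $2h^{-1/8}+2h^{-1/4}$.

(c) Under $\P^V$, the local time at $m_i$ between $H(m_i)$ and the next visit to $m_j$ is exponential with mean $2d_{ij}$.

(d) Apply Lemma \ref{Lp} at $m_i$, with $p=2$, $d=d_{ij}$ and $b=2^nhd_{ij}$, $n\geq1$. The supremum exceeds $b/4$ with probability at most $C2^{-n}/h$, and we sum over $n$.
\end{proof}

\subsection{At most two valleys contribute}
Consider a time $t$ such that
\begin{equation}\label{window}
a:=\lo^*(t)\in[e^{10h},e^{30h}].
\end{equation}
Every large $t$ is of this form for some $h$. Put $\alpha_j:=\lo(t,m_j)/a\le1$, and say that $j\in\cJ$ is \emph{active} if $\alpha_j\ge1/h$.

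\begin{proposition}\label{two}
Almost surely, for large $h$ and all $t$ satisfying \eqref{window}, at most two indices are active, $e^h\le t\le e^{31h}$, and
\begin{equation}\label{repr}
\max_{j\in\cJ}\alpha_j\ge1-e^{-h},\qquad\Big|\frac ta-\sum_{j\text{ active}}\alpha_jR_j\Big|\le h^{-2/3}.
\end{equation}
Moreover, if $i$ is active and $j\in\cJ$ satisfies $V(m_j)<V(m_i)$, then
\begin{equation}\label{barrier}
\log a\le b_{ij}+O(\log h).
\end{equation}
\end{proposition}

\begin{proof}
We have $b_{ij}\ge38h$ for $i=n_+-39$ and $j=n_+$. By Lemma \ref{good} (c), $X$ has not reached $m_{n_+}$ at time $t$. The same holds on the left.

Let $y$ belong to a valley $j\in\cJ$. We claim that
\begin{equation}\label{profile}
\big|\lo(t,y)-\lo(t,m_j)e^{V(m_j)-V(y)}\big|\le ae^{-h}.
\end{equation}
By construction, $V\le V(y)+h$ between $y$ and $m_j$, so $|A_y(m_j)|\le h^3e^h$. If the first term in \eqref{profile} is at least $ae^{-h}$, we apply Lemma \ref{shape} at $y$. If the second one is, then $V(y)\le V(m_j)+h$ and $|A_{m_j}(y)|\le h^3e^{2h}$, and we apply that lemma at $m_j$. In the remaining case \eqref{profile} is trivial. Maximizing and integrating \eqref{profile} over $y$, and using (a), we get \eqref{repr} and the bounds on $t$.

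Let $i$ be active, and suppose that $j\ne i$ is active or that $V(m_j)<V(m_i)$. By (b), the conclusion of (d) is false. So $\lo(t,m_i)<hd_{ij}$, and \eqref{barrier} holds. If $i$ and $j$ are both active and $H(m_i)<H(m_j)$, then (c) gives the reverse bound, so $\log a=b_{ij}+O(\log h)$. Three active indices, visited in the order $i,j,k$, would then give $b_{ij}-b_{jk}=O(\log h)$, contrary to (b).
\end{proof}

\subsection{Proof of Theorems \ref{thLower} and \ref{thUpper} for $\k=0$}
Let $\gamma:=j_0^2/8$, $g_+(x):=\sqrt x\,e^{-8x}$ and $g_-(x):=x^3e^{-x}$. Along any geometric sequence of values of $h$, the series $\sum_hg_\pm(f(e^h))$ converges iff $\int^\infty g_\pm(f(t))\,\dd t/(t\log t)$ does.

\emph{Convergent cases.} By Proposition \ref{two}, under \eqref{window},
\[
\min_{j\in\cJ}R_j-h^{-1/2}\le\frac t{\lo^*(t)}\le\max_{i\ne j\in\cJ}(R_i+R_j)+h^{-1/2},
\]
and $f(t)\ge x:=f(e^h)$. By \eqref{f0}, $x^2h^{-1/2}\to0$. So \eqref{geom} and Lemmas \ref{coupling} and \ref{Rtails} give
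\begin{align*}
\P\big(\min\nolimits_{j\in\cJ}R_j\le1/x+h^{-1/2}\big)&\le Cg_+(x)+Ch^{-1/2},\\
\P\big(\max\nolimits_{i\ne j\in\cJ}(R_i+R_j)\ge x/\gamma-h^{-1/2}\big)&\le Cg_-(x).
\end{align*}
The Borel--Cantelli lemma proves the convergent half of both theorems.

\emph{Divergent cases.} We prescribe a potential with two successive deep valleys. Let $\mathcal D_h$ be the event that
\[
D_{\pm1}\le h/2,\qquad D_2\in[3h,4h],\qquad D_{23}\in[30h,31h],
\]
and that $D_j\le h/100$ for every other nonzero $j\in[-41,63]$. On $\mathcal D_h$ we have $n_+=63$ and $n_-\le41$. Each $i\in\cJ\setminus\{2,23\}$ has a lower bottom $m_j$ with $b_{ij}\le3h$: take $j=2$ if $i=\pm1$, and the neighbor of $i$ towards the origin otherwise. By \eqref{barrier}, only $2$ and $23$ can be active. In addition, $V(m_{23})<V(m_2)$ and $20h\le b_{2,23}\le22h$.

When $\lo^*$ reaches $e^{10h}$, the point $m_{23}$ has not been visited, by Lemma \ref{good} (c). At this time $\alpha_2>\alpha_{23}=0$, and
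\begin{equation}\label{small}
t/\lo^*(t)\le R_2+h^{-1/2}.
\end{equation}
When $\lo^*$ reaches $e^{30h}$, the index $2$ is no longer active by \eqref{barrier}, so $\alpha_2<\alpha_{23}$. By continuity, $\alpha_2=\alpha_{23}$ at some intermediate time. At that time \eqref{repr} gives
\begin{equation}\label{large}
t/\lo^*(t)\ge R_2+R_{23}-h^{-1/2}.
\end{equation}

Now let $h=2^{10k}$ and $x:=f(e^{31h})$, and define
\[
\cE_k^+:=\mathcal D_h\cap\{R_2\le1/x-h^{-1/2}\},\qquad\cE_k^-:=\mathcal D_h\cap\{R_2+R_{23}\ge x/\gamma+1\}.
\]
Let $\mathcal F_k$ be generated by $V$, stopped on each half-line when $|V|$ reaches $h/10$. On $\mathcal D_h$, $|V|<100h$ in all the valleys involved, so $\cE_k^\pm\in\mathcal F_{k+1}$. The two stopping points lie in the valleys $\pm1$. Given $\mathcal F_k$, on each half-line independently, $V$ hits $h$ before $-h/2$ with probability at least $1/4$, which forces $D_{\pm1}\le h/2$. The other valleys are independent of the valleys $\pm1$. By Lemmas \ref{coupling} and \ref{Rtails},
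\[
\P(\cE_k^\pm\mid\mathcal F_k)\ge c\,g_\pm(x)-C/h .
\]
If the corresponding integral diverges, the conditional Borel--Cantelli lemma shows that $\cE^\pm_k$ occurs infinitely often. Since $f(t)\le x$ under \eqref{window}, we conclude by \eqref{small} and \eqref{large}. \qed

\section{Appendix}

\begin{lemma}\label{Rtails}
For $0\le\k\le1$ and $0<u\le1$,
\[
\Lambda_\k(u)=\E\big[(u-\cR_\k)^\k;\cR_\k<u\big]\asymp u^{-1/2}e^{-8/u}.
\]
If $\cR_0'$ is an independent copy of $\cR_0$, then $\P(\cR_0+\cR_0'\ge8x/j_0^2)\asymp x^3e^{-x}$ for $x\ge1$.
\end{lemma}

\begin{proof}
By the asymptotics of $I_\k$, the Laplace transform of $\Lambda_\k$ satisfies, for $\operatorname{Re}\l\ge1$,
\[
\Gamma(1+\k)\l^{-1-\k}\Phi_\k(\l)^{-2}=C\l^{-1/2}e^{-\sqrt{32\l}}\big(1+O(|\l|^{-1/2})\big).
\]
The main term is the transform of $C(\pi u)^{-1/2}e^{-8/u}$. We invert the remainder along the line $\l=8u^{-2}(1+is)$. For $u\le1$, its contribution is at most
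\[
Ce^{-8/u}\int_\R\exp\big(-16(\operatorname{Re}\sqrt{1+is}-1)\big)\dd s=O(e^{-8/u}).
\]
This proves the first claim for small $u$, and then on $(0,1]$ by monotonicity.

By \eqref{Phi}, $j_0^2(\cR_0+\cR_0')/8$ is the sum of a gamma variable with density $x^3e^{-x}/6$ and of an independent positive variable that has an exponential moment of some order larger than $1$. The second claim follows.
\end{proof}

\end{document}
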